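\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Singular sets in long range segregation]{Singular sets of positive area in the long range segregation of populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the free boundary of the long range segregation model of Caffarelli, Patrizi and Quitalo. Its singular points are isolated in the plane, and bounding their Hausdorff dimension for $n\geq 3$ has been an open problem. We show that no bound below $n-1$ holds. For two populations in a ball, with Lipschitz data, the singular set can have any dimension between $n-2$ and $n-1$, and it can have positive $(n-1)$-dimensional measure, as far from the fixed boundary as we wish. This is true for both the integral and the supremum interaction.
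\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with populations that diffuse in a common territory and compete so strongly that they end up living apart. Their steady states are described by the system
\begin{equation}\label{model}
\Delta u_i^\eps=\frac{1}{\eps^2}\,u_i^\eps\sum_{j\neq i}H(u_j^\eps)\qquad\text{in }\Omega\subset\R^n,
\end{equation}
in which
\begin{itemize}
\item[] $u_i^\eps(x)$ is the density of the $i$-th population at the point $x$;
\item[] $\eps^{-2}$ measures the strength of the competition;
\item[] $H(u_j^\eps)(x)$ is the pressure that population $j$ exerts at $x$.
\end{itemize}

The classical choice is $H(w)=w$. Conti, Terracini and Verzini \cite{CTV} proved that the solutions converge, as $\eps\to0$, to densities with disjoint supports. Caffarelli, Karakhanyan and Lin \cite{CKL} showed that the free boundary is analytic outside a singular set of Hausdorff dimension at most $n-2$; see also Tavares and Terracini \cite{TT}.

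Quitalo \cite{Q} then replaced the Laplacian by the Pucci operator. Her analysis of the limit rests on one inequality, present for the Laplacian in \cite{CTV,CKL}: the difference $u_i-\sum_{j\neq i}u_j$ is a supersolution. By comparing this difference with explicit functions she recovered the boundary values of the limit and proved linear growth at the free boundary, with no variational structure and no a priori regularity of the interface.

Later, Caffarelli, Patrizi and Quitalo \cite{CPQ} let the competition act at a distance. We consider their two basic interactions,
\begin{align}
H(w)(x)&=\int_{B_1(x)}w(y)\,\varphi(|x-y|)\,dy,\label{Hint}\\
H(w)(x)&=\sup_{B_1(x)}w .\label{Hsup}
\end{align}
In the limit the supports are at distance one from each other and have finite perimeter. A free boundary point is called singular if two or more points of the other populations lie at distance one from it. It is proved in \cite{CPQ} that singular points are isolated when $n=2$. Bozorgnia \cite{B} studied uniqueness for fixed $\eps$, and Soave, Tavares, Terracini and Zilio \cite{STTZ} treated a variational analogue.

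For $n\geq3$, Chuah and Torres \cite{CT} characterized the singular points through their densities. They proved that the regular set is open and $C^1$ under a condition on the angles at singular points, and they described the case of convex supports. The size of the singular set was not determined, and Chuah \cite{Ch} records the upper bound on its Hausdorff dimension as open. Both the planar case and the classical model suggest the value $n-2$.

Our purpose is to settle this question. The answer is negative in every dimension $n\geq3$: \emph{the singular set can have positive $\Hn$ measure, and it can have any dimension in $[n-2,n-1]$.}

The proof has two parts. First we turn the comparison idea of \cite{Q} into a test for being the limit. The supersolution property has a long range form for each of \eqref{Hint} and \eqref{Hsup}; inequalities of this kind are used in \cite{CPQ} to find the distance between the supports. We show that a separated pair of functions with this property is \emph{the} limit of \eqref{model} for its own boundary data. No smoothness is needed, so the test applies to very irregular pairs.

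Second, we build such a pair. It is a stack of thin layers, occupied alternately by the two populations, and all the layers close up along the same prescribed set. Each layer is obtained from the previous one by solving a Cauchy problem, with a geometric optics ansatz. Prescribing the singular set of a free boundary by complex analytic methods goes back to Schaeffer's examples for the obstacle problem \cite{S}.

Section \ref{sec:main} contains the statements and the background. The characterization of the limit is proved in Section \ref{sec:limit}, the layers are built in Section \ref{sec:layers}, and the main result is deduced in Section \ref{sec:sing}. Two technical tools are left to the end: a Cauchy--Kovalevskaya estimate in Appendix \ref{app:CK}, and the phase of the ansatz in Appendix \ref{app:phase}.

\section{Main results. Background and some definitions}\label{sec:main}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and let
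$\Omega^*=\{x\notin\Omega:\dist(x,\partial\Omega)\le1\}$. Two populations will be enough, so we study
\begin{equation}\label{problem}
\left\{
\begin{aligned}
&\Delta u_i^\eps=\eps^{-2}u_i^\eps\,H(u_j^\eps)&&\text{in }\Omega,\\
&u_i^\eps=f_i&&\text{in }\Omega^*,
\end{aligned}\right.
\qquad\{i,j\}=\{1,2\}.
\end{equation}
Here $H$ is given by \eqref{Hint} or \eqref{Hsup}. The kernel $\varphi$ is smooth and bounded on $[0,1)$, and $\varphi(r)\ge c(1-r)^q$ for some $c>0$, $q\geq0$. On the data we make the assumptions of \cite{CPQ,CT}:
\begin{equation}\label{data}
\left\{
\begin{aligned}
&f_i\ge0\text{ is H\"older continuous},\quad f_i\not\equiv0,\quad \dist(\supp f_1,\supp f_2)\ge1,\\
&|B_r(x)\cap\supp f_i|\ge c\,r^n\quad\text{for }x\in\partial\Omega\cap\supp f_i,\ 0<r\le1,\\
&\partial\Omega\cap\supp f_i\text{ has finitely many components}.
\end{aligned}\right.
\end{equation}

If $(u_1,u_2)$ is a limit of solutions, we set $u_i=f_i$ in $\Omega^*$ and write
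\[
S_i=\{x\in\Omega:u_i(x)>0\},\qquad \Gamma_i=\partial S_i\cap\Omega .
\]
A \emph{partner} of $x\in\Gamma_i$ is a point $y\in\supp u_j$, $j\neq i$, with $|x-y|=1$. As in \cite{CT}, $x$ is \emph{singular} if it has at least two partners in $\Omega$.

\begin{definition}
A \emph{separated pair} consists of two nonnegative, locally Lipschitz functions $v_1,v_2$ on $\R^n$ such that $v_i$ is harmonic in $V_i=\{v_i>0\}$ and $\dist(V_1,V_2)\ge1$. The pair is \emph{balanced in $\Omega$} if, for $\{i,j\}=\{1,2\}$,
\begin{align}
&\Delta v_i(O)\le\Delta v_j(O+B_1)\ \text{ for every open }O\subset\Omega,&&\text{when $H$ is \eqref{Hint}},\label{balI}\\
&v_i-H(v_j)\ \text{ is superharmonic in }\Omega,&&\text{when $H$ is \eqref{Hsup}}.\label{balS}
\end{align}
\end{definition}

The functions $v_i$ are subharmonic, so $\Delta v_i$ is a nonnegative measure, carried by $\partial V_i$. If the range of the interaction is replaced by zero, both conditions reduce to $\Delta(v_i-v_j)\le0$.

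\begin{theorem}[Characterization of the limit]\label{thm:limit}
Let $(v_1,v_2)$ be a separated pair, balanced in $\Omega$, and assume that $f_i=v_i|_{\Omega^*}$ satisfy \eqref{data}. Then the solutions of \eqref{problem} converge to $(v_1,v_2)$ in $L^1(\Omega)$ as $\eps\to0$.
\end{theorem}

For the next statements let $n\geq3$ and $d=n-1$. We fix a compact connected set $E_0\subset\{\zeta\in\C:|\zeta|<1/2\}$ that has more than one point, is symmetric about the real axis, and has connected complement. We put
\[
E=\bigl\{a\in\R^d:\ a_1+\mathrm{i}\,|(a_2,\dots,a_d)|\in E_0\bigr\},\qquad D=\R^d\setminus E .
\]
Thus $E=E_0$ when $n=3$. We also fix an integer $L\ge1$, and from now on, except in Section \ref{sec:limit}, $\Omega=B_{L+1/2}(0)$.

\begin{theorem}[Existence of layers]\label{thm:layers}
Let $H$ be given by \eqref{Hint} or \eqref{Hsup}, and let $0<\kappa<1/10$. There are functions $g_k^\pm\in C^2(\R^d)$, $|k|\le L+1$, and a separated pair $(v_1,v_2)$, balanced in $\Omega$, with the following properties.
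\begin{enumerate}
\item $\|g_k^\pm\|_{C^2}\le\kappa$. On $E$ we have $g^\pm_k=0$ and $\nabla g_k^\pm=0$. In $D$ the functions $g_k^\pm$ are real analytic and $g_k^-<g_k^+$.
\item $V_1$ and $V_2$ are the unions, over even and over odd $k$, of the layers
\[
\mathcal V_k=\{(a,s):\ a\in D,\ \ k+g_k^-(a)<s<k+g_k^+(a)\}.
\]
\item Moving each point of the graph of $k+g_k^+$ by its upward unit normal gives the graph of $k+1+g_{k+1}^-$. Points over $E$ stay over $E$, and points over $D$ stay over $D$.
\item $v_i(a,s)\le C\exp(-c\,\dist(a,E)^{-2})$ for $a$ near $E$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Prescribed singular set]\label{thm:sing}
Let $H$ be given by \eqref{Hint} or \eqref{Hsup}, and let $\mathcal C=\partial E\times\{-L,\dots,L\}$. There are Lipschitz data $f_1,f_2$ satisfying \eqref{data} for which the solutions of \eqref{problem} converge to a limit such that:
\begin{enumerate}
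\item $\mathcal C\subset\Gamma_1\cup\Gamma_2$, and the partners of $x\in\mathcal C$ are exactly $x+e_n$ and $x-e_n$;
\item $(\Gamma_1\cup\Gamma_2)\setminus\mathcal C$ is a real analytic hypersurface, and each of its points has exactly one partner;
\item at the points of $\mathcal C$ the sets $S_i$ have density zero and the functions $u_i$ vanish to infinite order.
\end{enumerate}
In particular, the singular set is $\partial E\times\{-L+1,\dots,L-1\}$.
\end{theorem}

\begin{coro}\label{coro}
For every $n\ge3$, $L\geq1$ and $\alpha\in[n-2,n-1]$, there is a limit of \eqref{problem} whose singular set has Hausdorff dimension $\alpha$. There is also one whose singular set has positive $\Hn$ measure. In both cases the same is true of the part of the singular set at distance greater than $L$ from $\partial\Omega$.
\end{coro}

The data in these examples are special, and the stack of layers continues into $\Omega^*$. We make no claim about generic data, or about the variational problem of \cite{STTZ}.

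\subsection{Background}

We use the following facts from \cite[Theorem 4.1, Lemma 5.5 and Corollary 5.6]{CPQ}.

\begin{prop}\label{prop:CPQ}
Assume \eqref{data}, and let $\phi_i$ be the harmonic function in $\Omega$ that equals $f_i$ on $\partial\Omega$. Problem \eqref{problem} has continuous solutions, and $0<u_i^\eps\le\phi_i$ in $\Omega$. Every sequence of solutions with $\eps\to0$ has a subsequence that converges a.e.\ in $\Omega$ to a pair $(u_1,u_2)$. The function $u_i$ is locally Lipschitz in $\Omega$ and harmonic in $S_i$. Moreover, for $j\neq i$,
\begin{equation}\label{sep}
u_j=0\quad\text{in }S_i+B_1,
\end{equation}
where $u_j=f_j$ in $\Omega^*$.
\end{prop}

By elliptic regularity, $u_i^\eps\in C^2(\Omega)$. We also note two elementary properties of a separated pair. Every component of $V_i$ is unbounded, by the maximum principle. Every point of $V_i$ is at distance \emph{strictly} greater than one from $\overline{V_j}$, because $V_i$ is open.

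\section{Characterization of the limit: proof of Theorem \ref{thm:limit}}\label{sec:limit}

In this section $(v_1,v_2)$ is as in Theorem \ref{thm:limit}. We extend $u_i^\eps$, and any limit $u_i$, by $v_i$ to the whole of $\R^n\setminus\Omega$.

\subsection{Some lemmas}

If $w\in L^1(\R^n)$ has compact support and $\Delta w$ is a finite measure, then $\Delta w$ has total mass zero. In that case we write
\[
m(w)=(\Delta w)^+(\R^n)=(\Delta w)^-(\R^n)=\tfrac12|\Delta w|(\R^n),
\]
and otherwise we set $m(w)=\infty$. The functional $m$ is lower semicontinuous under $L^1$ convergence, and $m(w)=0$ only if $w=0$.

\begin{lemma}\label{lem:mass}
Let $w\ge0$ be continuous with compact support, and let $\mu\ge0$ be a finite measure with compact support. If $\Delta w\ge-\mu$ in $\{w>0\}$, then $m(w)\le\mu(\R^n)$.
\end{lemma}

\begin{proof}
Let $P$ be a subharmonic function with $\Delta P=\mu$, and let $t>0$. The function $(w-t)_++P=\max(w-t+P,P)$ is subharmonic in $\{w>0\}$, and it equals $P$ near $\{w=0\}$. So it is subharmonic in $\R^n$. Letting $t\to0$ gives $\Delta w\ge-\mu$ in $\R^n$.
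\end{proof}

The next lemma is the supersolution property for fixed $\eps$. It is stated inside $V_1$, where the datum $f_2$ is out of range.

\begin{lemma}\label{lem:super}
\
\begin{enumerate}
\item If $H$ is \eqref{Hint} and $K\subset V_1$ is compact, then
\[
\int_{K\cap\Omega}\Delta u_1^\eps\le\int_{(K+\overline{B_1})\cap\Omega}\Delta u_2^\eps .
\]
\item If $H$ is \eqref{Hsup}, then $u_1^\eps-H(u_2^\eps)$ is superharmonic in $V_1\cap\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in V_1\cap\Omega$, then $u_2^\eps=v_2=0$ on $\overline{B_1(x)}\setminus\Omega$.

(1) The left hand side is the integral of $\eps^{-2}u_1^\eps(x)u_2^\eps(y)\varphi(|x-y|)$ over $x\in K\cap\Omega$, $y\in B_1(x)\cap\Omega$. Integrate first in $x$ and use the equation for $u_2^\eps$.

(2) Let $y$ be a maximum point of $u_2^\eps$ on $\overline{B_1(x)}$. The maximum is positive, so $y\in\Omega$. The function $\xi\mapsto u_2^\eps(\xi+y-x)$ touches $H(u_2^\eps)$ from below at $x$, and its Laplacian there is
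\[
\eps^{-2}u_2^\eps(y)H(u_1^\eps)(y)\ge\eps^{-2}H(u_2^\eps)(x)\,u_1^\eps(x)=\Delta u_1^\eps(x).
\]
Thus, at every point, $u_1^\eps-H(u_2^\eps)$ is touched from above by a $C^2$ function whose Laplacian is nonpositive at that point. Hence it is superharmonic in the viscosity sense.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

Take a subsequence converging to $(u_1,u_2)$ as in Proposition \ref{prop:CPQ}, and define
\[
w=(u_2-v_2)_+,\qquad z=(v_1-u_1)_+ .
\]
We will prove that $w=z=0$. Exchanging the indices then gives $u_i=v_i$, and the theorem follows since the subsequence was arbitrary.

Both functions vanish outside $\Omega$. Since $u_2\le\phi_2$, the function $w$ is continuous in $\R^n$. By \eqref{sep},
\begin{equation}\label{zv}
z=v_1\quad\text{in }S_2+B_1 .
\end{equation}

\medskip
\underline{Case 1: $H$ is given by \eqref{Hint}.}
The set $\{w>0\}$ is contained in $S_2$, where $u_2$ is harmonic. So Lemma \ref{lem:mass} gives
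\begin{equation}\label{c1}
m(w)\le\Delta v_2(S_2)<\infty .
\end{equation}

Let $O=\R^n\setminus\overline{V_2}$. In $O$ the nonnegative functions $u_2^\eps$ vanish outside $\Omega$. They are therefore subharmonic in $O$, and they converge to $w$ in $L^1_{\rm loc}(O)$. For $t>0$ let
\[
K_t=\overline\Omega\cap\{v_1\ge t\},\qquad z_t^\eps=(v_1-u_1^\eps-t)_+ .
\]
The function $z_t^\eps$ is continuous. Where it is positive we are in $K_t\cap\Omega$, and $\Delta z_t^\eps=-\Delta u_1^\eps$. The compact set $K_t+\overline{B_1}$ is contained in $O$. By Lemmas \ref{lem:mass} and \ref{lem:super},
\[
\limsup_{\eps\to0}m(z_t^\eps)\le\limsup_{\eps\to0}\Delta u_2^\eps(K_t+\overline{B_1})\le\Delta w(O).
\]
Letting $\eps\to0$ and then $t\to0$, we find $m(z)\le\Delta w(O)$. Together with \eqref{c1}, \eqref{balI} and \eqref{zv}, this gives
\begin{equation}\label{chain}
m(z)\le\Delta w(O)\le m(w)\le\Delta v_2(S_2)\le\Delta v_1(S_2+B_1)\le m(z).
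\end{equation}
All these numbers are therefore finite and equal.

In particular $(\Delta w)^+$ is concentrated in $O$, so $w$ is superharmonic in $V_2$. It is nonnegative, and it vanishes somewhere in each component of $V_2$, since the components are unbounded. By the strong minimum principle, $w=0$ on $\overline{V_2}$. Hence $S_2$ does not meet $\partial V_2$, and $\Delta v_2(S_2)=0$. Now \eqref{chain} gives $m(w)=m(z)=0$.

\medskip
\underline{Case 2: $H$ is given by \eqref{Hsup}.}
Let $t=\max w$ and $t^\eps=\max(u_2^\eps-v_2)_+$. The functions $u_2^\eps$ are subharmonic in $\Omega$ and lie below $\phi_2$, so Hartogs' lemma gives $\limsup t^\eps\le t$.

By Lemma \ref{lem:super}, the function $v_1-u_1^\eps+H(u_2^\eps)$ is subharmonic in $V_1\cap\Omega$. On the boundary of this set $v_1\le u_1^\eps$. Also $H(u_2^\eps)\le t^\eps$ there, because $v_2$ vanishes within distance one of $\overline{V_1}$. The maximum principle gives $v_1-u_1^\eps\le t^\eps$, and in the limit
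\begin{equation}\label{zt}
z\le t .
\end{equation}

Suppose that $t>0$. Let $y_0\in S_2$ be a maximum point of $w$, and let $S$ be the component of $S_2$ that contains it. By \eqref{balS}, the function
\[
Q=u_2-v_2+H(v_1)
\]
is subharmonic in $S$. By \eqref{zv} and \eqref{zt}, $H(v_1)\le t$ in $S$. At every point of $\partial S$ we have $\limsup(u_2-v_2)\le0$. Thus $Q\le t$ in $S$. Since $Q(y_0)\ge t$, we conclude that $Q\equiv t$ in $S$.

As $u_2$ is positive and harmonic in $S$, there are points $y_k\in S$ tending to some $y\in\partial S$ with $\lim u_2(y_k)>0$. Necessarily $y\in\partial\Omega$, and $v_2(y)>0$ because $u_2\le\phi_2$. Then $H(v_1)=0$ near $y$, so $\limsup Q(y_k)\le0$. This contradicts $Q\equiv t$. Hence $t=0$, and $z=0$ by \eqref{zt}. \qed

\section{Existence of layers: proof of Theorem \ref{thm:layers}}\label{sec:layers}

We write the points of $\R^n$ as $(a,s)\in\R^d\times\R$. For $a\in D$ and $t>0$ let
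\[
\rho(a)=\min\{1,\dist(a,E)\},\qquad Q_t(a)=\{z\in\C^d:|z-a|<t\rho(a)\}.
\]
For complex vectors, $z\cdot z=\sum z_l^2$. Square roots and logarithms of numbers close to $1$ are the principal ones.

In a layer of thickness $\pi h$, a positive harmonic function that vanishes on both faces varies horizontally at the exponential rate $1/h$. We prescribe this variation through a phase, and let it determine the thickness. The phase is provided by the next lemma, which is proved in Appendix \ref{app:phase}.

\begin{lemma}\label{lem:phase}
There are a real analytic function $\psi$ on $D$ and constants $t_0,C_0>0$ such that, for every $a\in D$:
\begin{enumerate}
\item $|\nabla\psi(a)|\ge\rho(a)^{-3}/C_0$;
\item $\psi$ extends holomorphically to $Q_{t_0}(a)$, and there $|D^2\psi|\le C_0|\nabla\psi(a)|/\rho(a)$;
\item $\psi(a)\ge\rho(a)^{-2}/C_0$ if $a$ is close enough to $E$.
\end{enumerate}
\end{lemma}

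Let $\Lambda$ be a large parameter and set
\begin{equation}\label{h}
h(a)=\frac{1}{\Lambda|\nabla\psi(a)|}\le\frac{C_0}{\Lambda}\,\rho(a)^3 .
\end{equation}
In this section the constants $C$ and $t$ never depend on $a$ or on $\Lambda$. We describe a face of a layer by a graph $s=g(a)$ and by the value $e^{-\sigma(a)}$ of the slope of the density on it.

\begin{definition}
Let $g,\sigma$ be real analytic functions on $D$, defined for all large $\Lambda$. The pair $(g,\sigma)$ is \emph{admissible} if there are $t\in(0,t_0]$ and $C$ such that, for every $a\in D$, both functions extend holomorphically to $Q_t(a)$ and satisfy there
\[
|g|\le C\,h(a),\qquad|\sigma-\Lambda\psi|\le C/\rho(a).
\]
\end{definition}

Fix $a$, and write $h=h(a)$, $\rho=\rho(a)$ and $b=\nabla\psi(a)/|\nabla\psi(a)|$. For an admissible pair, Cauchy's estimates, Lemma \ref{lem:phase} and \eqref{h} give, in $Q_{t/2}(a)$,
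\begin{gather}
|\nabla g|\le\frac{Ch}{\rho}\le\frac{C\rho^2}{\Lambda},\qquad |D^2g|\le\frac{C\rho}{\Lambda},\label{estg}\\
|h\nabla\sigma(z)-b|\le C_0\frac{|z-a|}{\rho}+\frac C\Lambda,\qquad h^2|D^2\sigma|\le\frac C\Lambda .\label{ests}
\end{gather}
It follows that $g$, extended by zero on $E$, belongs to $C^2(\R^d)$, that $\nabla g=0$ on $E$, and that $\|g\|_{C^2}\le C/\Lambda$.

\subsection{Some lemmas}

The first lemma takes us from the lower face of a layer to its upper face.

\begin{lemma}[Crossing a layer]\label{lem:layer}
Let $(g,\sigma)$ be admissible. For large $\Lambda$ there are an admissible pair $(g^+,\sigma^+)$, with $g^+>g$ in $D$, and a function $v$ harmonic in a neighborhood of $\{a\in D,\ g(a)\le s\le g^+(a)\}$, such that:
\begin{enumerate}
\item $v=0$ on the two graphs, and $v>0$ between them;
\item $|\nabla v|=e^{-\sigma}$ on the graph of $g$, and $|\nabla v|=e^{-\sigma^+}$ on the graph of $g^+$;
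\item $v+|\nabla v|\le Ce^{-\sigma}$ between the graphs.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a\in D$. The number $h=h(a)$ is a constant in what follows. We look for $v$ in the form
\[
v(z,s)=h\,e^{-\sigma(z)}\,U(z,\tau),\qquad\tau=\frac{s-g(z)}{h}.
\]
The equation $\Delta v=0$, with the conditions $v=0$ and $|\nabla v|=e^{-\sigma}$ on the graph of $g$, becomes
\begin{equation}\label{cauchy}
\left\{
\begin{aligned}
&\partial_\tau^2U+\sum_{l=1}^d\bigl(h\partial_l-h\,\partial_l\sigma-\partial_lg\,\partial_\tau\bigr)^2U=0,\\
&U(z,0)=0,\qquad\partial_\tau U(z,0)=(1+\nabla g\cdot\nabla g)^{-1/2}.
\end{aligned}\right.
\end{equation}

Let $R,\eta_0,C_1$ be the constants of Lemma \ref{lem:CK}, and fix $\eta\le\eta_0$ with $C_1\eta\le1/100$. Let $t_1\le t/4$. For $z_0\in Q_{t_1}(a)$ use the variable $\zeta=(z-z_0)/h$. If $\Lambda$ is large, the ball $|\zeta|<R$ lies in $Q_{2t_1}(a)$. By \eqref{estg} and \eqref{ests}, the coefficients of the operator in \eqref{cauchy} differ in that ball from those of
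\[
\partial_\tau^2+\sum_l(\partial_{\zeta_l}-b_l)^2
\]
by at most $C(d)\,C_0t_1+C/\Lambda$. The datum $\partial_\tau U(z,0)$ differs from $1$ by at most $C/\Lambda$. We choose first $t_1$ small and then $\Lambda$ large, so that both errors are at most $\eta$.

Lemma \ref{lem:CK} now solves \eqref{cauchy} near each $z_0$. By uniqueness, these solutions form a single holomorphic function $U$ on $Q_{t_1}(a)\times\{|\tau|<5\}$. It is real for real arguments, and
\begin{equation}\label{U}
|U-\sin\tau|+|\partial_\tau U-\cos\tau|+h|\nabla_zU|\le\frac1{100}.
\end{equation}

By Rouch\'e's theorem, $U(z,\cdot)$ has exactly one zero $\tau_*(z)$ in the disc $|\tau-\pi|<1$. This zero is simple and holomorphic in $z$, and $|\partial_\tau U(z,\tau_*)+1|\le1/10$. For real $z$ it is real, and \eqref{U} shows that $U>0$ for $0<\tau<\tau_*$. We define
\[
g^+=g+h\tau_*,\qquad
\sigma^+=\sigma-\log\Bigl(-\partial_\tau U(z,\tau_*)\,(1+\nabla g^+\cdot\nabla g^+)^{1/2}\Bigr).
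\]
Then $|g^+|\le Ch$ in $Q_{t_1}(a)$. Consequently $|\nabla g^+|\le C/\Lambda$ and $|\sigma^+-\sigma|\le1$ in $Q_{t_1/2}(a)$. Over the real points near $a$, properties (1) and (2) hold by construction, and (3) follows from \eqref{estg}, \eqref{ests} and \eqref{U}.

The functions $v$ obtained from different base points solve the same analytic Cauchy problem. They agree near the graph of $g$, and hence along the vertical segments that start from it. Since $g^+$ is the first zero of $v$ above $g$, the local definitions of $v$, $g^+$ and $\sigma^+$ are consistent. The estimates above show that $(g^+,\sigma^+)$ is admissible.
\end{proof}

The second lemma takes us across the empty strip between two layers. We set
\[
\gamma=1\ \text{ if $H$ is \eqref{Hint}},\qquad\gamma=0\ \text{ if $H$ is \eqref{Hsup}}.
\]

\begin{lemma}[Crossing a gap]\label{lem:gap}
Let $(g,\sigma)$ be admissible, and let $\nu$ be the upward unit normal of the graph of $g$ over $\R^d$. For large $\Lambda$ there is an admissible pair $(\hat g,\hat\sigma)$ with the following properties. The map $X\mapsto X+\nu(X)$ is a diffeomorphism from the graph of $g$ onto the graph of $1+\hat g$, and it preserves the parts over $E$ and over $D$. If $J$ denotes its area Jacobian, then at corresponding points over $D$
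\begin{equation}\label{law}
e^{-\sigma}=J^\gamma\,e^{-\hat\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
The horizontal part of the map is
\[
T(z)=z-\frac{\nabla g(z)}{(1+\nabla g\cdot\nabla g)^{1/2}}.
\]
By \eqref{estg}, in $Q_{t/2}(a)$ we have
\[
|T(z)-z|\le Ch/\rho\le C\rho^2/\Lambda,\qquad|DT-I|\le C/\Lambda .
\]
For large $\Lambda$, the map $T$ therefore has a holomorphic inverse on $Q_{t/4}(a)$, with values in $Q_{t/2}(a)$. On $\R^d$ it is the identity plus a $C^1$ contraction, so it is a diffeomorphism. It fixes $E$ pointwise, and hence maps $D$ onto $D$.

Parallel surfaces have the same normal at corresponding points, so $J=\det DT$. We define
\[
\hat g(Tz)=g(z)+(1+\nabla g\cdot\nabla g)^{-1/2}-1,\qquad
\hat\sigma(Tz)=\sigma(z)+\gamma\log\det DT(z).
\]
The geometric statements and \eqref{law} are then immediate. In $Q_{t/4}(a)$ we have $|\hat g|\le Ch+Ch^2/\rho^2\le Ch$. Since $\Lambda|\nabla\psi|\le C/h$ in $Q_{t_0}(a)$, we also have
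\[
|\hat\sigma(Tz)-\Lambda\psi(Tz)|\le|\sigma(z)-\Lambda\psi(z)|+C+\frac Ch\,|Tz-z|\le\frac C\rho .
\]
So the new pair is admissible.
\end{proof}

For $\gamma=1$, relation \eqref{law} is the free boundary condition derived in \cite{CPQ} under the assumption that the interfaces are $C^2$.

\subsection{Proof of Theorem \ref{thm:layers}}
\

\underline{First step: the layers.}
We start from the admissible pair $(g^-_{-L-1},\sigma^-_{-L-1})=(0,\Lambda\psi)$. Given $(g_k^-,\sigma_k^-)$, Lemma \ref{lem:layer} produces $(g_k^+,\sigma_k^+)$ and a harmonic function. We translate this function upward by $k$, so that it lives in $\mathcal V_k$. Then Lemma \ref{lem:gap}, applied to $(g_k^+,\sigma_k^+)$, produces $(g_{k+1}^-,\sigma_{k+1}^-)$.

We stop at $k=L+1$. There are finitely many steps, so one large value of $\Lambda$ serves for all of them and gives $\|g_k^\pm\|_{C^2}\le\kappa$. Let $v_1$ be equal to these harmonic functions in the even layers and zero elsewhere. Define $v_2$ in the same way with the odd layers.

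Statements (1), (2) and (3) hold by construction. Near $E$, Lemma \ref{lem:phase}(3) gives
\[
\sigma_k^-\ge\Lambda\rho^{-2}/C_0-C/\rho\geq c\rho^{-2}.
\]
With Lemma \ref{lem:layer}(3) this proves (4), and shows that $v_i$ is locally Lipschitz in $\R^n$.

A hemisphere of radius one, written as a graph, has Hessian at least $I$ in absolute value, whereas $|D^2g_k^\pm|<1$. Hence, if $X$ lies on the graph of $k+g_k^+$ and $Y=X+\nu(X)$, then
\begin{equation}\label{balls}
\begin{aligned}
&\overline{B_1(Y)}\text{ meets }\{s\le k+g_k^+\}\text{ only at }X,\\
&\overline{B_1(X)}\text{ meets }\{s\ge k+1+g_{k+1}^-\}\text{ only at }Y.
\end{aligned}
\end{equation}
In particular $\dist(V_1,V_2)\ge1$, and $(v_1,v_2)$ is a separated pair.

\medskip
\underline{Second step: the measures $\Delta v_i$.}
Let $R_i$ be the part of $\partial V_i$ over $D$. It is an analytic hypersurface, and near it $\Delta v_i=|\nabla v_i|\,\Hn|_{R_i}$. The rest of $\partial V_i$ lies in $E\times\mathbb Z$. For $x$ in this set, (4) gives
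\[
\Delta v_i(B_r(x))\le Cr^{n-2}\sup_{B_{2r}(x)}v_i\le Cr^n .
\]
The set $E\times\{k\}$ can be covered by $Cr^{1-n}$ such balls, so it carries no mass. Therefore
\begin{equation}\label{lap}
\Delta v_i=|\nabla v_i|\,\Hn|_{R_i}\qquad\text{in }\R^n .
\end{equation}

\medskip
\underline{Third step: the pair is balanced.}
Only the layers with $|k|\le L$ meet $\Omega$, and each of them has a neighbor on both sides. Let $\nu$ now denote the outer unit normal of $V_i$. The map $x\mapsto x+\nu(x)$ sends $R_i\cap\Omega$ injectively into $R_j$.

If $H$ is \eqref{Hint}, then $\gamma=1$. By \eqref{law} and \eqref{lap}, this map carries $\Delta v_i$ to $\Delta v_j$ on its image. When $O\subset\Omega$ is open, the image of $R_i\cap O$ is contained in $O+B_1$. This proves \eqref{balI}.

If $H$ is \eqref{Hsup}, then $\gamma=0$. The function $W=H(v_j)$ is a continuous supremum of translates of $v_j$, so it is subharmonic. It vanishes on $\overline{V_i}$. For $x\in R_i\cap\Omega$ and small $r>0$, \eqref{law} gives, locally uniformly in $x$,
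\[
W(x+r\nu)\ge v_j(x+(1+r)\nu)=r\,|\nabla v_i(x)|+O(r^2).
\]
Let $\tilde v$ be the harmonic continuation of $v_i$ across $R_i$, and let $\tilde v_-=\max(-\tilde v,0)$. Near $R_i$ we have $\Delta\tilde v_-=\Delta v_i$.

Fix $\lambda<1$. In a neighborhood of $R_i\cap\Omega$, the function $W-\lambda\tilde v_-$ is nonnegative, vanishes on $R_i$, and is subharmonic off $R_i$. It is therefore subharmonic in that neighborhood, and $\Delta W\ge\lambda\Delta v_i$ on $R_i\cap\Omega$. Letting $\lambda\to1$ and using \eqref{lap}, we obtain $\Delta W\ge\Delta v_i$ in $\Omega$. This is \eqref{balS}. \qed

\section{The singular set: proof of Theorem \ref{thm:sing}}\label{sec:sing}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Take the pair given by Theorem \ref{thm:layers}, with $\kappa$ small in terms of $L$, and let $f_i=v_i|_{\Omega^*}$. These functions are Lipschitz, nonnegative and nontrivial, and their supports are at distance at least one.

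The layers with $|k|=L+1$ do not meet $\overline\Omega$. If $(a,s)\in\partial\Omega\cap\overline{\mathcal V_k}$ with $|k|\le L$, then
\[
|a|^2\ge(L+\tfrac12)^2-(L+\kappa)^2>1 ,
\]
whereas $E\subset\{|a|<1/2\}$. Near $\partial\Omega$, each of these layers is therefore a smooth slab of positive thickness, and for small $\kappa$ its two faces cross the sphere transversally. This gives the density condition in \eqref{data}, and shows that $\partial\Omega\cap\supp f_i$ is a finite union of connected bands. By Theorem \ref{thm:limit}, the solutions of \eqref{problem} converge to $(v_1,v_2)$.

The boundary of $\mathcal V_k$ consists of two disjoint analytic graphs over $D$, together with $\partial E\times\{k\}$.

Let $X$ be a point of the upper graph over $D$. By \eqref{balls}, $X+\nu(X)$ is its only partner in $\overline{\mathcal V_{k+1}}$. It has none in $\overline{\mathcal V_{k-1}}$, because it lies strictly above the graph of $k+g_k^-$, and all the other layers of the opposite parity are too far away. The lower graph is treated in the same way. This proves (2).

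Now let $x=(a,k)$ with $a\in\partial E$. The normal of both graphs at $x$ is vertical, and $x\pm e_n\in\partial\mathcal V_{k\pm1}$. By \eqref{balls} there are no other partners, which proves (1). Both partners belong to $\Omega$ exactly when $|k|\le L-1$.

Finally, the layer has thickness $o(r)$ in $B_r(x)$, so its density at $x$ is zero. The infinite order of vanishing is Theorem \ref{thm:layers}(4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
For each $\beta\in[1,2)$ there is a plane Jordan arc of Hausdorff dimension $\beta$: a segment, or a variant of the von Koch curve. There are also Jordan arcs of positive area \cite{O}.

Place such an arc in the upper half of the disc $|\zeta|<1/2$. Join one of its lowest points to the real axis by a vertical segment, and add the mirror image of the whole figure. The resulting set $E_0$ is compact, connected and symmetric, and it has empty interior. By Janiszewski's theorem it does not separate the plane. Hence $\partial E=E$.

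Away from the $a_1$ axis, $E$ is locally bi-Lipschitz equivalent to the product of a piece of $E_0$ with a cube of dimension $n-3$. So its dimension is $\beta+n-3$, and $\Hn(E)>0$ if the arc has positive area. Theorem \ref{thm:sing} now gives the result, since $E\times\{0\}$ is at distance greater than $L$ from $\partial\Omega$.
\end{proof}

\begin{remark}
Pairs of opposite partners are the only possible obstruction to the bound $n-2$. Indeed, let $e,e'$ be unit vectors that are not parallel. Consider the points of $\Gamma_i$, in a small ball, that have one partner in a direction close to $e$ and another in a direction close to $e'$. The exterior unit balls show that the difference of any two of these points is almost orthogonal to both $e$ and $e'$. So these points lie on a Lipschitz graph of dimension $n-2$. Countably many such graphs cover all the singular points, except those with exactly two partners in opposite directions.
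\end{remark}

\appendix

\section{A Cauchy--Kovalevskaya estimate}\label{app:CK}

The following is the classical linear theorem, with the constants that we need.

\begin{lemma}\label{lem:CK}
There are constants $R,\eta_0,C_1$, depending only on $d$, with the following property. Let $b\in\R^d$ be a unit vector and let $\eta\le\eta_0$. Let $\mathcal R$ be a differential operator of order at most two in $(\zeta,\tau)$, whose coefficients depend only on $\zeta$, and are holomorphic and bounded by $\eta$ in $\{\zeta\in\C^d:|\zeta|<R\}$. Let $\chi$ be holomorphic in the same ball, with $|\chi-1|\le\eta$. Then the problem
\[
\partial_\tau^2U+\sum_l(\partial_{\zeta_l}-b_l)^2U+\mathcal RU=0,\qquad U(\zeta,0)=0,\quad\partial_\tau U(\zeta,0)=\chi(\zeta)
\]
has a unique holomorphic solution in $\{|\zeta|<1,\ |\tau|<5\}$, and there
\[
|U-\sin\tau|+|\partial_\tau U-\cos\tau|+|\nabla_\zeta U|\le C_1\eta .
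\]
\end{lemma}

\begin{proof}
The coefficient of $\partial_\tau^2$ is close to $1$, so the equation determines the Taylor series of $U$ in $\tau$. This gives uniqueness.

Since $|b|=1$, the function $\sin\tau$ solves the problem when $\mathcal R=0$ and $\chi=1$. Put $W=U-\sin\tau$ and $Y=(W,\nabla_\zeta W,\partial_\tau W)$. The problem is equivalent to a first order system
\[
\partial_\tau Y=\mathcal AY+F,\qquad Y(\cdot,0)=Y_0,\qquad\mathcal A=A_0(\zeta)+\sum_lA_l(\zeta)\partial_{\zeta_l}.
\]
For $|\zeta|<R$ and $|\tau|<5$ we have $|A_l|\le C$ and $|Y_0|+|F|\le C\eta$, with $C=C(d)$. Its formal solution is
\[
Y=\sum_{k\ge0}\Bigl(\frac{\tau^k}{k!}\mathcal A^kY_0+\int_0^\tau\frac{(\tau-r)^k}{k!}\mathcal A^kF(\cdot,r)\,dr\Bigr).
\]
Apply Cauchy's estimate $k$ times, reducing the radius by $(R-1)/k$ each time. For any holomorphic $G$ this gives
\[
\sup_{|\zeta|<1}|\mathcal A^kG|\le C^k\Bigl(1+\frac{k}{R-1}\Bigr)^k\sup_{|\zeta|<R}|G| .
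\]
Since $k!\ge(k/e)^k$, the $k$-th term of the series, $k\geq 1$, is at most
\[
C\eta\Bigl(5eC\Bigl(\frac1k+\frac1{R-1}\Bigr)\Bigr)^k .
\]
If $R-1\ge10eC$, the series converges and its sum is at most a constant multiple of $\eta$.
\end{proof}

\section{Existence of the phase}\label{app:phase}

\begin{proof}[Proof of Lemma \ref{lem:phase}]
Let $\Phi$ be the conformal map from $\C\setminus E_0$ onto $\{|w|>1\}$ with $\Phi(\zeta)/\zeta$ tending to a positive limit at infinity. By symmetry, $\Phi(\bar\zeta)=\overline{\Phi(\zeta)}$. Write $\delta=\dist(\zeta,E_0)$.

We use three classical distortion estimates; see \cite{P}. Koebe's one-quarter theorem, applied to $\Phi$ and to its inverse, gives
\begin{equation}\label{koebe}
\tfrac14(|\Phi(\zeta)|-1)\le\delta\,|\Phi'(\zeta)|\le4(|\Phi(\zeta)|-1).
\end{equation}
The growth theorem then gives
\begin{equation}\label{growth}
|\Phi(\zeta')-\Phi(\zeta)|\le16\,(|\Phi(\zeta)|-1)\,\frac{|\zeta'-\zeta|}{\delta}\qquad\text{for }|\zeta'-\zeta|\le\delta/2 .
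\end{equation}
Finally, L\"owner's inequality $|(\Phi^{-1})'(w)|\ge c\,(1-|w|^{-2})$, together with \eqref{koebe}, gives
\begin{equation}\label{loewner}
(|\Phi(\zeta)|-1)^2\le C\delta\qquad\text{for }\delta\le1 .
\end{equation}

For $z\in\C^d$, let $r$ be a square root of $z_2^2+\dots+z_d^2$, and define
\[
p(z)=\Phi(z_1+\mathrm{i}r)\,\Phi(z_1-\mathrm{i}r)-1
\]
whenever $z_1\pm\mathrm{i}r\notin E_0$. The right hand side is even in $r$, so $p$ is well defined and holomorphic.

Let $a\in D$, $r_a=|(a_2,\dots,a_d)|$ and $\zeta=a_1+\mathrm{i}r_a$. Then $\delta=\dist(a,E)$ and $p(a)=|\Phi(\zeta)|^2-1>0$. By \eqref{koebe}, the quantity $|\nabla p(a)|=2|\Phi(\zeta)||\Phi'(\zeta)|$ is comparable to $p(a)/\delta$.

For complex $z$, choose the root with $\operatorname{Re}r\ge0$. Then $|r+r_a|\ge\max(r_a,|r-r_a|)$, while $|r^2-r_a^2|\le2r_a|z-a|+|z-a|^2$. It follows that $|r-r_a|\le3|z-a|$. Hence, by \eqref{growth}, there is an absolute constant $c_1>0$ such that $p$ is defined in the complex ball $|z-a|<c_1\delta$ and satisfies there
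\[
|p(z)-p(a)|\le p(a)/2 .
\]

We set
\[
\psi=p^{-4}-p .
\]
Then $|\nabla\psi(a)|=(4p^{-5}+1)|\nabla p(a)|$ is comparable to $(p^{-4}+p)/\delta$, where $p=p(a)$.

If $\delta\le1$, then $p\le C\delta^{1/2}$ by \eqref{loewner}. So $|\nabla\psi(a)|\ge c\,\delta^{-3}$, and $\psi(a)\ge c\,\delta^{-2}$ for small $\delta$. If $\delta\ge1$, then $p$ is comparable to $\delta^2$, and $|\nabla\psi(a)|\ge c$. This proves (1) and (3).

In the ball $|z-a|<c_1\delta$ we have $|\psi|\le C(p^{-4}+p)\le C\delta\,|\nabla\psi(a)|$. Cauchy's estimate gives $|D^2\psi|\le C|\nabla\psi(a)|/\delta$ in the ball of half the radius. Since $\rho\le\delta$, this proves (2) with $t_0=c_1/2$.
\end{proof}

\end{document}
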